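\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Superconformal localization and the Cauchy kernel}
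\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Saberi and Williams that the $\cN=2$ higher Kac--Moody and Virasoro factorization algebras on $\C^2$, deformed by a special supercharge, localize to the usual Kac--Moody and Virasoro algebras on a plane. The equivalence is restriction to the plane, preceded by the exponential of one contraction. Both central charges come from Cauchy's integral formula. We also supply a cubic term that is needed to make the higher Virasoro cocycle closed.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Every four-dimensional $\cN=2$ superconformal field theory contains a vertex algebra supported on a plane. Beem and collaborators~\cite{Beem}, who found it, showed that a flavor symmetry produces an affine algebra with $k_{2d}=-k_{4d}/2$, and that the stress tensor produces a Virasoro algebra with $c_{2d}=-12c_{4d}$.

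Saberi and Williams~\cite{SW} explained this geometrically. After the holomorphic twist, the symmetries of the theory become currents and vector fields on the superspace $\C^{2|1}$, whose coordinates we write as $z=z_1$, $w=z_2$ and~$\ep$. These generate $\cN=2$ analogues of the higher Kac--Moody algebras of~\cite{FHK,GW}. The remaining supercharge acts as the vector field
\[
Q=w\,\partial_\ep ,
\]
which is the Koszul differential of the plane $j\colon \C_z=\{w=0\}\hookrightarrow\C^2$. Write $\KM_\kappa$ and $\Vir_c$ for the usual Kac--Moody and Virasoro factorization algebras on~$\C_z$. The purpose of this note is to reprove the main result of that paper, \cite[Theorem~1.1]{SW}, in the following form.

\begin{thm}\label{thm:main}
Let $\cF'_{\KM}$ and $\cF'_{\Vir}$ be the $\cN=2$ higher Kac--Moody and Virasoro factorization algebras of level $\kappa$ and charge $c$, deformed by $Q$ (Definition~\ref{dfn:F}). There are equivalences of factorization algebras on~$\C^2$
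\[
\cF'_{\KM}\simeq j_*\KM_{-\kappa/2},\qquad \cF'_{\Vir}\simeq j_*\Vir_{-12c}.
\]
In particular:
\begin{itemize}
\item $\cF'_{\KM}$ is trivial away from $\C_z$, and along $\C_z$ it gives the Kac--Moody vertex algebra of level $-\kappa/2$;
\item $\cF'_{\Vir}$ is trivial away from $\C_z$, and along $\C_z$ it gives the Virasoro vertex algebra of central charge $-12c$.
\end{itemize}
\end{thm}

The proof in~\cite[\S6]{SW} maps the plane algebra into the ambient one. Since pulled-back forms do not have compact support, it cuts them off with a bump function. It then corrects the result to a cochain map, computes compactly supported cohomology by Serre duality and the Atiyah--Bott lemma, corrects again to an $L_\infty$ map, and pulls back each of the two cocycles. The complement of the plane is treated separately.

We go in the opposite direction. Restriction to the plane preserves compact supports and brackets exactly, on every open set, so none of these steps is needed. What remains is to compare the central extensions. Dividing the four-dimensional cocycle by $Q$ produces a cochain with a simple pole $dw/w$, and the $\dbar$-derivative of that pole is the two-dimensional cocycle. This one identity handles currents and vector fields together. The whole argument is in~\S\ref{sec:loc}.

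The Koszul description of the deformation, the restriction map on sheaves, and the cancellation of $\partial_w$ against $\partial_\ep$ are all due to~\cite{SW}; see also the account in~\cite{EGL}. Localizing by means of a meromorphic form is familiar from holomorphic Chern--Simons theories, as in~\cite{CY}, and exponentiating a contraction is the standard device of Wick ordering, as in~\cite{CG}. Our contribution is to use these to produce a strict map of factorization algebras. Bomans, Garner, Williams and Wu~\cite{BGWW} recover the vertex algebra in a different way, from the $\lambda$-brackets of local operators in the twisted theory.

One point in the statement needs repair. The quadratic cochain used in~\cite{SW} to define the higher Virasoro algebra is not closed on the full algebra of vector fields (Remark~\ref{rmk:notclosed}). We therefore prove the theorem for \emph{every} cocycle that agrees with that formula on vector fields in the $z$-direction. In~\S\ref{sec:cocycle} we construct one, as the deformation by $Q$ of a cubic cocycle on the undeformed algebra. The localization argument does not use that section.

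\section{Holomorphic symmetry algebras and their extensions}

This section fixes definitions. Subscripts $z,w,\bar z,\bar w,\ep$ denote partial derivatives, and the Koszul sign rule is always in force.

\subsection{Twisted enveloping factorization algebras}

Let $\cM$ be a local dg Lie algebra with underlying graded bundle $M$. Its Chevalley--Eilenberg chains on an open set $U$ are
\[
\bigoplus_{n\ge0}\Sym^n,\qquad \Sym^n=\Gamma_c\big(U^n,M[1]^{\boxtimes n}\big)_{S_n}.
\]
We write $\dd$ for the differential on both chains and cochains. We describe cochains as polynomial functionals of a general compactly supported element $\xi$ of total degree one, with coefficients in an auxiliary graded commutative algebra. Then $\dd$ is the odd derivation determined by
\[
\dd\xi=\delta\xi-d_{\cM}\xi,\qquad \delta\xi=-\tfrac12[\xi,\xi].
\]
A cochain $\phi$ acts on chains by contraction $\iota_\phi$. These operators graded commute with one another, and $[\dd,\iota_\phi]=\iota_{\dd\phi}$.

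All our cochains have no constant term, and are obtained by pairing a polydifferential expression in $\xi$ with a distribution. Such a cochain is \emph{local} if the distribution is smooth. In every case it vanishes unless the supports of its arguments meet, so $\iota_\phi$ satisfies the Leibniz rule on products of chains with disjoint supports.

\begin{dfn}[\cite{CG}]
If $\phi$ is a cocycle of degree one, $\UU_\phi(\cM)$ assigns to $U$ the chains above with differential $\dd+\iota_\phi$. Its structure maps are extension by zero followed by multiplication.
\end{dfn}

An \emph{equivalence} is a zigzag of maps of factorization algebras that are quasi-isomorphisms on every open set.

\subsection{Cocycles on the plane}

Let $V$ be either a Lie algebra $\fg$ with an invariant symmetric form $\kappa$, or the line $\C\,\partial_z$. Then $\cL=\Omega^{0,\bullet}_{\C_z}\otimes V$ is the local Lie algebra of currents or of vector fields on $\C_z$. Its general element is written $\alpha$ or $a\,\partial_z$, respectively, where $\alpha$ and $a$ are odd. Let $b$ stand for the corresponding one of
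\[
b_\kappa=\kappa(\alpha_z,\alpha),\qquad b_{\Vir}=a_{zz}\,a_z .
\]
The usual Kac--Moody and Gelfand--Fuks cocycle identities say that $\delta b$ is a total $z$-derivative:
\begin{equation}\label{eq:deltab}
\delta b_\kappa=-\tfrac16\,\partial_z\,\kappa([\alpha,\alpha],\alpha),\qquad
\delta b_{\Vir}=-\partial_z(a\,a_{zz}\,a_z).
\end{equation}
They follow from the Leibniz rule, using invariance of $\kappa$ in the first case and $\delta a=-aa_z$ in the second. Hence they hold with coefficients in any graded commutative algebra with an even derivation $\partial_z$. Put
\[
t(p)=\frac1{2\pi i}\int_{\C_z}dz\wedge p,\qquad
\KM_\kappa=\UU_{t(b_\kappa)}(\cL),\qquad
\Vir_c=\UU_{\frac{c}{24}t(b_{\Vir})}(\cL).
\]
As in~\cite{SW}, the following one-dimensional results serve to name the vertex algebras.

\begin{thm}[{\cite[Chapter 5]{CG}, \cite[Theorem 1.1]{W}}]\label{thm:2d}
The factorization algebras $\KM_\kappa$ and $\Vir_c$ are holomorphic. Their associated vertex algebras are the vacuum Kac--Moody vertex algebra of level $\kappa$ and the Virasoro vertex algebra of central charge~$c$.
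\end{thm}

\begin{rmk}
The displayed normalizations are those of~\cite[\S5.2]{SW}. Conventions in the literature differ by signs and factors of two, which rescale $b_\kappa$ and $b_{\Vir}$ by fixed constants. We absorb these constants into $b$, so that Theorem~\ref{thm:2d} holds as stated. The same $b$ is used in both dimensions and everything below is linear in it, so the constants play no role.
\end{rmk}

\subsection{Cocycles on superspace}

Let $A=\Omega^{0,\bullet}_{\C^2}[\ep]$, with $\ep$ of degree $-1$. The $\cN=2$ symmetry algebras of~\cite{SW} are
\[
\cG=A\otimes\fg,\qquad \fX=A\,\partial_z\oplus A\,\partial_w\oplus A\,\partial_\ep ,
\]
with differential $\dbar$. Their deformations $\cG'$ and $\fX'$ have differentials $D$ and $[D,-]$, where
\[
D=\dbar+w\,\partial_\ep .
\]
We treat both through the dg Lie algebra
\[
\cH=(A\otimes V,\,D).
\]
For $V=\fg$ this is $\cG'$. For $V=\C\,\partial_z$ it is the dg Lie subalgebra $A\,\partial_z\subset\fX'$.

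For a compactly supported section $p=p_0+\ep p_1$ of $A$, define the superspace integral
\[
T(p)=\frac1{(2\pi i)^2}\int_{\C^2}dz\wedge dw\wedge p_1 .
\]
It annihilates the images of $\partial_z$, $\partial_w$, $\partial_\ep$, $\dbar$ and $D$. On $\cH$ we have $\dd b=\delta b-Db$, so $T(b)$ is a local cocycle of degree one by~\eqref{eq:deltab}. Writing $\alpha=\alpha_0+\ep\alpha_1$ and integrating by parts gives
\[
\tfrac12T(b_\kappa)=\frac1{(2\pi i)^2}\int_{\C^2}\kappa(\alpha_0\wedge\partial\alpha_1)\wedge dw .
\]
This is the cocycle $\phi^{(2)}_{dz_2}(\kappa)$ of~\cite[\S5.3]{SW}. In the same way, $\frac12T(b_{\Vir})$ is the restriction to $A\,\partial_z$ of the cochain $\psi_2$ of~\cite[\S5.4]{SW}.

\begin{dfn}\label{dfn:F}
Set
\[
\cF'_{\KM}=\UU_{\frac12T(b_\kappa)}(\cG'),\qquad \cF'_{\Vir}=\UU_{c\psi}(\fX').
\]
Here $\psi$ is any local cocycle of degree one on $\fX'$ whose restriction to $A\,\partial_z$ is $\frac12T(b_{\Vir})$. Proposition~\ref{prop:cubic} provides one.
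\end{dfn}

\begin{rmk}
Before deformation, \cite{SW} also allows a cubic term $\int\theta(\alpha_0\,\partial\alpha_0\,\partial\alpha_0)$ in the current algebra. On $\cG'$ the differential of this term contains $\pm3\int w\,\theta(\alpha_1\,\partial\alpha_0\,\partial\alpha_0)$, which is nonzero unless $\theta=0$. The deformed differential therefore squares to zero only for $\theta=0$, and no case is lost by omitting this term.
\end{rmk}

\section{Localization to the plane}\label{sec:loc}

\subsection{Comparing enveloping algebras}

We use two formal facts.

\begin{lem}\label{lem:formal}\leavevmode
\begin{enumerate}
\item Suppose a map $f$ of dg Lie algebras induces a quasi-isomorphism on each $\Sym^n$, equipped with the linear differential. Then it induces a quasi-isomorphism $\UU_{f^*\phi}\to\UU_\phi$ for every cocycle $\phi$ of degree one.
\item If $\eta$ is a cochain of degree zero, then $e^{\iota_\eta}\colon\UU_\phi(\cM)\to\UU_{\phi-\dd\eta}(\cM)$ is an isomorphism of factorization algebras.
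\end{enumerate}
\end{lem}

\begin{proof}
(1) The bracket and $\iota_\phi$ lower symmetric degree. So the map is a quasi-isomorphism on the graded pieces of the filtration by $\Sym^{\le n}$, which is exhaustive and bounded below.

(2) Since $\iota_\eta$ lowers symmetric degree, its exponential is a finite sum on each chain and is invertible. Since $[\dd,\iota_\eta]=\iota_{\dd\eta}$ commutes with $\iota_\eta$, we have
\[
(\dd+\iota_{\phi-\dd\eta})\,e^{\iota_\eta}=e^{\iota_\eta}(\dd+\iota_\phi).
\]
The Leibniz rule makes $e^{\iota_\eta}$ multiplicative on chains with disjoint supports.
\end{proof}

\subsection{Restriction and the Cauchy kernel}

Define $r(p_0+\ep p_1)=j^*p_0$. This is a map of dg algebras $(A,D)\to j_*(\Omega^{0,\bullet}_{\C_z},\dbar)$ that commutes with $\partial_z$. For each open $U\subset\C^2$ it therefore gives a map of dg Lie algebras
\[
r\colon\cH_c(U)\to\cL_c(U\cap\C_z),
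\]
compatible with extension by zero.

\begin{lem}\label{lem:koszul}
For every open $U\subset\C^2$, the map $r$ induces a quasi-isomorphism on each $\Sym^n$.
\end{lem}

\begin{proof}
Consider the $n$-fold external power of $r$, a map of complexes of sheaves on $\C^{2n}$:
\[
\Big(\Omega^{0,\bullet}_{\C^{2n}}[\ep_1,\dots,\ep_n],\ \dbar+\sum_k w_k\,\partial_{\ep_k}\Big)\longrightarrow (j^n)_*\,\Omega^{0,\bullet}_{\C^n}.
\]
By the Dolbeault lemma, the source is quasi-isomorphic to the Koszul complex of the regular sequence $w_1,\dots,w_n$ in $\cO_{\C^{2n}}$. Thus both sides resolve $(j^n)_*\cO_{\C^n}$, and the map induces the identity on it. Its cone is a bounded exact complex of fine sheaves, so it remains exact after applying $\Gamma_c(U^n,-)$. Now tensor with $V[1]^{\otimes n}$ and take $S_n$-coinvariants.
\end{proof}

The proof is unchanged if the forms depend smoothly on a parameter manifold, with support proper over it. So the lemma also holds in the differentiable vector spaces of~\cite{CG}.

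Since $1/w$ is locally integrable, we may define, for compactly supported $p=p_0+\ep p_1$,
\[
h(p)=\frac1{(2\pi i)^2}\int_{\C^2}dz\wedge\frac{dw}{w}\wedge p_0 .
\]
This functional is even and annihilates $z$-derivatives. It is a homotopy between integration over superspace and minus integration over the plane.

\begin{lem}\label{lem:cauchy}
$h(Dp)=T(p)+t(rp)$.
\end{lem}

\begin{proof}
The $\ep$-free part of $Dp$ is $wp_1+\dbar p_0$, and $h(wp_1)=T(p)$. Only the $(0,1)$-component $m\,d\bar z+n\,d\bar w$ of $p_0$ contributes to $h(\dbar p_0)$. Its differential is $(n_{\bar z}-m_{\bar w})\,d\bar z\wedge d\bar w$, and $n_{\bar z}$ integrates to zero in the $z$-direction. Cauchy's formula $\frac1{2\pi i}\int (m_{\bar w}/w)\,dw\wedge d\bar w=m(z,0)$ \cite[Theorem 1.2.1]{H} then gives
\[
h(\dbar p_0)=\frac1{(2\pi i)^2}\int_{\C^2}\frac{m_{\bar w}}{w}\,dz\wedge d\bar z\wedge dw\wedge d\bar w
=\frac1{2\pi i}\int_{\C_z}m(z,0)\,dz\wedge d\bar z=t(rp).\qedhere
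\]
\end{proof}

\subsection{The two symmetry algebras}

\begin{prop}\label{prop:loc}
For either choice of $V$ and any $\lambda\in\C$, put $\eta=-\lambda\,h(b)$. Then
\[
\Sym(r)\circ e^{\iota_\eta}\colon\ \UU_{\lambda T(b)}(\cH)\longrightarrow j_*\,\UU_{-\lambda t(b)}(\cL)
\]
is an equivalence of factorization algebras on $\C^2$.
\end{prop}

\begin{proof}
By~\eqref{eq:deltab} we have $h(\delta b)=0$. So Lemma~\ref{lem:cauchy} gives
\[
\dd\eta=-\lambda\,h(\delta b-Db)=\lambda\,T(b)+\lambda\,r^*t(b).
\]
By Lemma~\ref{lem:formal}(2), $e^{\iota_\eta}$ is an isomorphism from $\UU_{\lambda T(b)}(\cH)$ to $\UU_{-\lambda r^*t(b)}(\cH)$. By Lemmas~\ref{lem:koszul} and~\ref{lem:formal}(1), $\Sym(r)$ is an equivalence from the latter to $j_*\UU_{-\lambda t(b)}(\cL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For currents, $\cH=\cG'$. Taking $\lambda=\frac12$ gives $\cF'_{\KM}\simeq j_*\KM_{-\kappa/2}$.

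For vector fields, $\fX'$ is the direct sum of the subcomplexes $\cH=A\,\partial_z$ and $A\,\partial_w\oplus A\,\partial_\ep$. Since $[D,\partial_w]=-\partial_\ep$, the second is contracted by the bundle map
\[
p\,\partial_\ep\mapsto-(-1)^{|p|}\,p\,\partial_w,\qquad p\,\partial_w\mapsto0 .
\]
A bundle map can be applied in any one factor of an external power, so $\cH\hookrightarrow\fX'$ is a quasi-isomorphism on each $\Sym^n$. Lemma~\ref{lem:formal}(1) and Proposition~\ref{prop:loc}, with $\lambda=c/2$, give
\[
\cF'_{\Vir}\xleftarrow{\ \simeq\ }\UU_{\frac c2T(b_{\Vir})}(\cH)\xrightarrow{\ \simeq\ }j_*\,\UU_{-\frac c2t(b_{\Vir})}(\cL)=j_*\Vir_{-12c}.
\]

Finally, $(j_*\cF)(U)=\cF(U\cap\C_z)$, which is $\C$ when $U$ misses the plane. The restriction of a factorization algebra to the plane is defined in~\cite[\S6.1]{SW} as its pushforward along the projection $\pi$ of a tubular neighborhood, and $\pi_*j_*\cF=\cF$. Theorem~\ref{thm:2d} identifies the vertex algebras.
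\end{proof}

\begin{rmk}
The map of Proposition~\ref{prop:loc} commutes with translations and rotations of $z$, because $r$ and $h(b)$ are invariant under them. It also commutes with contraction by $\partial/\partial\bar z$, because $h$ only sees forms containing $d\bar z$. So it respects the additional structure used to extract a vertex algebra.
\end{rmk}

\section{A cocycle for graded vector fields}\label{sec:cocycle}

We finish by constructing the cocycle $\psi$ of Definition~\ref{dfn:F}. Write the general element of $\fX$ and its superdivergence as
\[
\xi=x\,\partial_z+y\,\partial_w+f\,\partial_\ep,\qquad u=x_z+y_w+f_\ep .
\]
Here $x$, $y$ and $u$ are odd, and $f$ is even.

\begin{rmk}\label{rmk:notclosed}
In this notation the cochain $\psi_2$ of~\cite{SW} is $\frac12T(v_z\,v)$, with $v=x_z+y_w$. It is not closed on $\fX$ or on $\fX'$, because $dw$ is not invariant. To see this, regard $\psi_2$ as a bilinear form and choose $\xi_1,\xi_2\in A\,\partial_z$ with $\psi_2(\xi_1,\xi_2)\ne0$. Let $\zeta$ equal $w\,\partial_w$ near their supports. The divergence of $\zeta$ is constant there, so $\psi_2(\zeta,[\xi_1,\xi_2])=0$. But $T\circ w\partial_w=-T$, so
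\[
\psi_2([\zeta,\xi_1],\xi_2)+\psi_2(\xi_1,[\zeta,\xi_2])=-\psi_2(\xi_1,\xi_2)\neq0 .
\]
\end{rmk}

That cubic terms should appear is known. The Gelfand--Fuks cohomology in question was computed by Pimenov~\cite{P}, and component expressions for two cubic cocycles are given in~\cite{BGWW}. We need only one cocycle, which has a simple superspace formula. We have not compared it with those component expressions.

\begin{prop}\label{prop:cubic}
The functional $\Psi(\xi)=T(f\,u_w\,u_z)$ is a local cocycle of degree one on $\fX$. Its deformation
\[
\psi(\xi)=\Psi(Q+\xi)=\tfrac12T(u_z\,u)+\Psi(\xi)
\]
is a local cocycle on $\fX'$ whose restriction to $A\,\partial_z$ is $\frac12T(b_{\Vir})$.
\end{prop}

Thus one may take $\cF_{\Vir}=\UU_{c\Psi}(\fX)$ as the undeformed higher Virasoro algebra, and $\cF'_{\Vir}$ is its deformation by the Maurer--Cartan element~$Q$. The quadratic part of $\psi$ is the formula of~\cite{SW}, with the divergence replaced by the superdivergence.

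\begin{proof}
The odd derivation $\delta+\xi$ annihilates $x$, $y$ and $f$, since $\frac12[\xi,\xi]=\xi^2$. It also annihilates $u$; this is the usual formula for the divergence of a bracket. Differentiating $(\delta+\xi)u=0$ gives
\begin{align*}
(\delta+\xi)u_z&=-(x_zu_z+y_zu_w+f_zu_\ep),\\
(\delta+\xi)u_w&=-(x_wu_z+y_wu_w+f_wu_\ep).
\end{align*}
Put $P=f\,u_w\,u_z$ and $g=f^2/2$. Since $u_z^2=u_w^2=0$,
\[
(\delta+\xi)P=-(x_z+y_w)P-g_wu_\ep u_z+g_zu_\ep u_w .
\]
Also $\xi(P)=\partial_z(xP)+\partial_w(yP)+\partial_\ep(fP)-uP$. Modulo total derivatives, therefore,
\begin{align*}
\delta P&\equiv g_\ep u_wu_z-g_wu_\ep u_z+g_zu_\ep u_w\\
&=\partial_\ep(g\,u_wu_z)-\partial_w(g\,u_\ep u_z)+\partial_z(g\,u_\ep u_w).
\end{align*}
Hence $T(\delta P-\dbar P)=0$, and $\Psi$ is closed.

On $\fX'$ the element $\tilde\xi=Q+\xi$ satisfies $\dd\tilde\xi=-\dbar\tilde\xi-\frac12[\tilde\xi,\tilde\xi]$. Passing from $\xi$ to $\tilde\xi$ replaces $f$ by $w+f$ and leaves $u$ unchanged, so every term above still has compact support. The same computation then shows that $\psi$ is closed. The identity
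\[
\partial_w(w\,u_z\,u)-\partial_z(w\,u_w\,u)=u_z\,u-2w\,u_w\,u_z
\]
gives $T(w\,u_w\,u_z)=\frac12T(u_z\,u)$, which is the stated formula for $\psi$. For $\xi=a\,\partial_z$ we have $f=0$ and $u=a_z$, so $\psi(\xi)=\frac12T(b_{\Vir})$.
\end{proof}

\end{document}
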